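\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,lined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Search}{\texttt{SEARCH}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Exchange Cycles for Fair Sum of Radii with Outliers:\\ A Short Proof for General Norm Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{fair sum of radii with outliers}, one covers all but $z$ points of an $n$-point metric space with $k$ balls of minimum total radius, subject to a quota on the number of centers from each group of points. Gadekar (2026) gave a deterministic $(3+\eps)$-approximation in time $2^{O(k\log(k/\eps))}\poly(n)$ that works for every monotone symmetric norm of the radii, and showed that the factor is tight under Gap-ETH. That proof combines color coding, an iterative ball-finding procedure, a structural trichotomy and a charging scheme.

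We give a short, elementary proof that needs none of these four ingredients. Every optimal ball nominates one replacement that covers at least as many of the remaining points. If some replacement misses all optimal balls, we swap it in. Otherwise each replacement points to an optimal ball that it meets, and we swap along a cycle of pointers. The resulting radii are $r_i+2r_{\sigma(i)}$ for a permutation $\sigma$, which gives the factor $3$ for all norms at once. We also recover the norm-oblivious list of solutions and the extension to \emph{fair-range} constraints.
\end{abstract}

\section{Introduction}

The \emph{sum of radii} problem asks for $k$ balls of minimum total radius that cover a finite metric space~\cite{CP04}. It is the $\ell_1$ counterpart of $k$-center, where only the largest radius counts. Without side constraints, it has a polynomial-time $(3+\eps)$-approximation~\cite{BERW24} and an approximation scheme that is fixed-parameter tractable (FPT) in $k$ for each fixed $\eps$~\cite{GGY26}.

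\paragraph*{Fairness and Robustness.}
Two side constraints are common in applications. A \emph{robust} solution may leave up to $z$ points uncovered~\cite{CKMN01}. A \emph{fair} solution takes only a limited number of centers from each demographic group. For sum of radii, the factor $3+\eps$ is achievable with outliers in polynomial time~\cite{BERW24}, and with fair centers in FPT time~\cite{CXXZ24}. For $k$-center, both constraints together admit a polynomial-time $3$-approximation based on linear programming~\cite{HPST19}.

\paragraph*{The Problem.}
We consider both constraints together, with a general objective. The input is an $n$-point metric space $(X,d)$, integers $k$ and $z$, and a partition of $X$ into groups $X_1,\dots,X_t$ with quotas $k_1,\dots,k_t$. We must cover at least $n-z$ points with $k$ balls, at most $k_g$ of which are centered in $X_g$. The cost is a monotone symmetric norm $f$ of the vector of radii, such as their sum or their maximum. Gadekar~\cite{Gad26} introduced this problem, \emph{fair norm of radii with outliers}, and determined its FPT approximability. We know of no other proof of that result.

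\subsection{Our Results}

We give a new proof of the main theorem of~\cite{Gad26}, including the norm-oblivious form described there. Throughout, $0<\eps\le 1/2$.

\begin{theorem}[Main Result; {\cite[Theorem 2]{Gad26}}]\label{thm:main}
Fair norm of radii with outliers has a deterministic $(3+\eps)$-approximation algorithm with running time $2^{O(k\log(k/\eps))}\poly(n)$. Within this time, and without access to the norm, one can even compute a list of $2^{O(k\log(k/\eps))}$ feasible solutions that contains a $(3+\eps)$-approximate solution for every monotone symmetric norm. Under Gap-ETH, no FPT algorithm for the problem achieves the factor $3-\eps$.
\end{theorem}

The algorithmic part of the proof uses no external result. Adding a few candidate centers also handles \emph{fair-range} constraints, where each group has a lower bound as well as a quota.

\begin{theorem}[{\cite[Theorem 3]{Gad26}}]\label{thm:range}
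Theorem~\ref{thm:main} also holds under fair-range constraints.
\end{theorem}

\paragraph*{Hardness of Approximation.}
As in~\cite{Gad26}, the lower bound concerns the norm $\ell_\infty$ and comes from $k$-center with outliers and forbidden centers~\cite{CKMN01}. We spell out the standard reduction (see also~\cite{HS86}), starting from \textsc{Dominating Set}. That problem has no FPT algorithm in the solution size unless $\mathsf{FPT}=\mathsf{W[2]}$, and this equality would refute ETH and hence Gap-ETH~\cite[Chapters 13 and 14]{CFK15}.

Given a graph on a vertex set $V$ and an integer $k\le|V|$, set $z=|V|$. Let $X_1=V$ have quota $k$, and let $X_2=V\times[z+1]$ have quota $0$. Distinct points of the same group are at distance $2$. The distance between $u\in X_1$ and $(v,a)\in X_2$ is $1$ if $u$ is equal or adjacent to $v$, and $3$ otherwise. Every triangle has sides $(2,2,2)$, $(2,1,1)$, $(2,1,3)$ or $(2,3,3)$, so this is a metric.

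If some $k$ vertices dominate the graph, the balls of radius $1$ around them cover $X_2$ and miss at most $|X_1|=z$ points. Conversely, a feasible solution covers at least one of the $z+1$ copies of each vertex. If all its radii are below $3$, its centers therefore dominate the graph. So a $(3-\eps)$-approximation decides \textsc{Dominating Set} with the same parameter. This proves the last sentence of Theorem~\ref{thm:main}.

\subsection{Technical Overview}

\subsubsection{Challenges in Existing Techniques}

The greedy algorithm of Charikar et al.~\cite{CKMN01} takes a densest ball and enlarges it. If the ball meets an optimal ball, the enlargement contains that optimal ball. If it meets none, it covers enough outliers to make up for one. With quotas, the first case is a problem: a ball chosen to stand in for the $i$th optimal ball may meet the $j$th. Enlarging it then uses up the quota of one ball to do the work of another.

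Gadekar~\cite{Gad26} resolves this in two stages. First, the groups are duplicated and merged into $k$ color classes by derandomized color coding. Second, each phase extracts up to $4k$ disjoint dense balls of \emph{one} color. A counting argument finds among them a nearby ball, a good ball, or two light balls close to the same optimal cluster. A charging scheme across the phases then bounds the coverage.

\subsubsection{Exchanging along a cycle}

We instead consider one dense ball for \emph{each} optimal ball, all at the same time. Let the optimal balls $O_i$ have radii $r_i$. Suppose for now that the center of $O_i$ has to come from a known class, and let $B_i$ be a densest ball of radius $r_i$ centered in that class.

If some $B_i$ misses every optimal ball, it can replace $O_i$ with no loss of coverage. Otherwise each $B_i$ meets some $O_{\sigma(i)}$, and it contains $O_{\sigma(i)}$ once its radius is raised to $r_i+2r_{\sigma(i)}$. The map $\sigma$ has a cycle. On this cycle, the classes whose quota we use are exactly the classes whose optimal balls we cover. So we exchange the whole cycle and recurse on the remaining indices.

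The classes need not be known. For each index, it suffices to try the best center from each of the $2k$ best groups. Either the group of the optimal center is among these, or one of them is used by no other center and does at least as well. This replaces color coding.

\subsubsection{Ideas from earlier work}

Comparing a densest ball with the optimal balls is due to~\cite{CKMN01}. Restricting its center to a class is from~\cite{Gad26}, as are radii of the form $r_i+2r_j$, which are used there for a pair of clusters in the two-light-balls case. Guessing rounded radii is standard~\cite{JKY24,FG24,DL26}. So is keeping $O(k)$ best candidates so that one of them avoids all conflicts; Dai and Li~\cite{DL26}, for example, branch over a shortlist of facilities for capacitated sum of radii. Following pointers until they close a cycle is familiar from Gale's top trading cycles~\cite{SS74}. Our contribution is the observation that such a cycle removes the conflict between quotas and outliers (Lemma~\ref{lem:exchange}).

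\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$ and $\ball(x,r)=\{p\in X: d(x,p)\le r\}$. A norm $f$ on $\mathbb{R}^k$ is \emph{monotone} if $f(u)\le f(v)$ whenever $0\le u\le v$ coordinatewise. It is \emph{symmetric} if it is invariant under permuting coordinates. We scale $f$ so that $f(1,0,\dots,0)=1$. Monotonicity, symmetry and the triangle inequality then give
\begin{equation}\label{eq:norm}
\|v\|_\infty\le f(v)\le k\|v\|_\infty\qquad\text{for all } v\ge 0.
\end{equation}
The algorithm evaluates $f$ only to pick the best solution from its final list, and we assume that one evaluation takes polynomial time.

\begin{definition}[Fair Norm of Radii with Outliers]
An instance consists of a metric space $(X,d)$ with $|X|=n$, integers $k\ge1$ and $z\ge0$, a partition $X_1,\dots,X_t$ of $X$, and integer quotas $k_g\ge 0$. A \emph{solution} consists of centers $s_1,\dots,s_k\in X$ and a radii vector $\rho\in\mathbb{R}^k_{\ge0}$. It is
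\begin{itemize}
\item \emph{fair} if $|\{i: s_i\in X_g\}|\le k_g$ for every $g\in[t]$, and
\item \emph{feasible} if it is fair and $\big|\bigcup_{i\in[k]}\ball(s_i,\rho_i)\big|\ge n-z$.
\end{itemize}
Its cost is $f(\rho)$, and $\opt_f$ denotes the least cost of a feasible solution.
\end{definition}

We assume that $k_g\le|X_g|$, by lowering the quotas if necessary, and that $\sum_g k_g\ge k$, so that a feasible solution exists.

\begin{remark}\label{rem:distinct}
We allow repeated centers, whereas~\cite{Gad26} requires $k$ distinct ones. This makes no difference. If two balls of a fair solution share a center in $X_g$, the smaller ball is redundant. Since $k_g\le|X_g|$, some point of $X_g$ is not a center, and we move the smaller ball there. Repeating this makes the centers distinct, keeps the radii and the number of balls in each group, and uncovers no point.
\end{remark}

Call $r\in\mathbb{R}^k_{\ge0}$ \emph{achievable} if it is the radii vector of a feasible solution.

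\begin{lemma}[Guessing the radii]\label{lem:radii}
Let $q=\lceil 3k/\eps\rceil$. Let $\cR$ be the set of the at most $n^2(q+1)^k$ vectors $\frac{d(x,y)}{q}\,a$ with $x,y\in X$ and $a\in\{0,\dots,q\}^k$. For every monotone symmetric norm $f$, some achievable $r\in\cR$ satisfies $f(r)\le(1+\eps/3)\opt_f$.
\end{lemma}
\begin{proof}
Let $r^*$ be the radii vector of an optimal solution. By shrinking the balls, we may assume that $\Delta=\|r^*\|_\infty$ is a distance $d(x,y)$. If $\Delta=0$, take $r=0$. Otherwise, obtain $r\in\cR$ by rounding each entry of $r^*$ up to a multiple of $\Delta/q$. Then $r$ is achievable, and~\eqref{eq:norm} gives $f(r)\le f(r^*)+k\Delta/q\le(1+\eps/3)f(r^*)$.
\end{proof}

\paragraph*{Outline.}
Section~\ref{sec:short} deals with the quotas. Section~\ref{sec:algo} presents the algorithm and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:range} proves Theorem~\ref{thm:range}.

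\section{From Fairness Constraints to Shortlists}\label{sec:short}

Let $w:X\to\mathbb{R}$ be a weight function. In each group with positive quota, call one point of maximum weight the \emph{leader}. The \emph{shortlist} $K(w)$ consists of the $2k$ heaviest leaders, or of all leaders if there are fewer than $2k$. Ties are broken by a fixed order on $X$.

\begin{lemma}[Shortlists]\label{lem:short}
Let $o_1,\dots,o_k$ be the centers of a fair solution, let $I\subseteq[k]$, and let $w_i$ be a weight function for each $i\in I$. Then there are points $c_i\in K(w_i)$, for $i\in I$, such that
\begin{enumerate}
\item[(i)] $w_i(c_i)\ge w_i(o_i)$ for every $i\in I$, and
\item[(ii)] for every $J\subseteq I$, the solution remains fair when $o_i$ is replaced by $c_i$ for all $i\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose the points $c_i$ one after another. The group of $o_i$ has positive quota, so it has a leader for $w_i$. If this leader is in $K(w_i)$, let it be $c_i$. Otherwise, $K(w_i)$ contains $2k$ leaders of different groups, each at least as heavy as $o_i$. The points $o_1,\dots,o_k$ and the previously chosen $c_j$ occupy at most $2k-1$ groups. Let $c_i$ be one of these $2k$ leaders whose group is unoccupied. In both cases (i) holds.

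For (ii), each replaced center either stays in its group or moves to a group in which it is the only center. The latter group has a leader, so its quota is at least $1$.
\end{proof}

\section{An FPT $3$-approximation for Given Radii}\label{sec:algo}

\subsection{The Algorithm}

Fix a vector $r\in\mathbb{R}^k_{\ge0}$. A call of Algorithm~\ref{alg:search} receives a set $I\subseteq[k]$ of \emph{pending} indices and a family $\cE$ of \emph{opened} balls, one for each index outside $I$. Each ball is stored with its index, center and radius. The initial call is $\Search([k],\emptyset)$.

\begin{algorithm}[h]
\caption{$\Search(I,\cE)$}\label{alg:search}
\If{$I=\emptyset$}{output $\cE$ if it is feasible, and \Return\;}
$U\gets$ the set of points not covered by $\cE$\;
for $i\in I$ and $x\in X$, set $w_i(x)\gets|\ball(x,r_i)\cap U|$\;
\ForEach{nonempty $J\subseteq I$, permutation $\sigma$ of $J$, and choice of $c_i\in K(w_i)$ for $i\in J$}{
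$\Search\big(I\setminus J,\ \cE\cup\{\ball(c_i,\,r_i+2r_{\sigma(i)}): i\in J\}\big)$\;
}
\end{algorithm}

\subsection{Analysis}

Call $\Search(I,\cE)$ \emph{completable} if there are points $o_i\in X$, for $i\in I$, such that $\cE$ and the balls $\ball(o_i,r_i)$ together form a feasible solution. The analysis rests on the following lemma.

\begin{lemma}[Exchange]\label{lem:exchange}
Every completable call with $I\ne\emptyset$ makes a completable recursive call.
\end{lemma}

Before proving it, we derive the approximation guarantee.

\begin{lemma}\label{lem:cost}
If $r$ is achievable, then $\Search([k],\emptyset)$ outputs a feasible solution whose radii vector $\rho$ satisfies $f(\rho)\le 3f(r)$ for every monotone symmetric norm $f$.
\end{lemma}
\begin{proof}
The initial call is completable because $r$ is achievable. By Lemma~\ref{lem:exchange}, a chain of completable calls leads to one with $I=\emptyset$. Its family $\cE$ is feasible and is output. The sets $J$ chosen along the chain partition $[k]$, so their permutations combine into one permutation $\sigma$ of $[k]$ with $\rho_i=r_i+2r_{\sigma(i)}$ for all $i$. By the triangle inequality and symmetry,
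\[
f(\rho)\le f(r)+2f(r_{\sigma(1)},\dots,r_{\sigma(k)})=3f(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $\cH$ be a feasible solution consisting of $\cE$ and balls $O_i=\ball(o_i,r_i)$, $i\in I$. Apply Lemma~\ref{lem:short} to the $k$ centers of $\cH$ and the weights $w_i$ of the current call. This gives points $c_i\in K(w_i)$ for $i\in I$. Put $B_i=\ball(c_i,r_i)$.

Given a nonempty $J\subseteq I$ and a permutation $\sigma$ of $J$, let $\cH'$ arise from $\cH$ by replacing $O_i$ with $E_i=\ball(c_i,r_i+2r_{\sigma(i)})$ for all $i\in J$. The algorithm makes the recursive call that opens these balls $E_i$, and this call is completable if $\cH'$ is feasible. By Lemma~\ref{lem:short}(ii), $\cH'$ is fair. It remains to choose $J$ and $\sigma$ so that $\cH'$ covers at least as many points as $\cH$.

\medskip\noindent\textbf{Case 1: for some $i\in I$, the ball $B_i$ is disjoint from every $O_j$ with $j\in I$.}
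Take $J=\{i\}$ and $\sigma(i)=i$. The $w_i(c_i)$ points of $B_i\cap U$ are not covered by $\cH$, but they are covered by $\cH'$, since $B_i\subseteq E_i$. Any point covered by $\cH$ but not by $\cH'$ lies in $O_i\cap U$, which has $w_i(o_i)$ points. By Lemma~\ref{lem:short}(i), the gain is at least the loss.

\medskip\noindent\textbf{Case 2: for every $i\in I$, the ball $B_i$ meets $O_{\tau(i)}$ for some $\tau(i)\in I$.}
The map $\tau$ sends the finite nonempty set $I$ to itself, so it has a cycle, possibly of length one. Let $J$ be the set of indices on this cycle. The restriction $\sigma$ of $\tau$ to $J$ is a permutation of $J$. For $i\in J$, write $j=\sigma(i)$ and pick $p\in B_i\cap O_j$. Every $x\in O_j$ satisfies
\[
d(c_i,x)\le d(c_i,p)+d(p,o_j)+d(o_j,x)\le r_i+2r_j,
\]
so $O_{\sigma(i)}\subseteq E_i$. Since $\sigma(J)=J$, each removed ball lies inside an inserted ball. Hence $\cH'$ covers every point that $\cH$ covers.
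\end{proof}

\subsection{Running time}\label{ss:time}

Let $L(a)$ be the largest possible number of leaves below a call with $|I|=a$, so that $L(0)=1$. For $|J|=m$, there are at most $\binom{k}{m}m!\le k^m$ choices of $(J,\sigma)$ and at most $(2k)^m$ choices of centers. By induction on $a$,
\[
L(a)\le\sum_{m=1}^{a}(2k^2)^m L(a-m)\le(4k^2)^a\sum_{m=1}^a2^{-m}\le(4k^2)^a.
\]
The recursion has depth at most $k$ and takes polynomial time per call. Thus $\Search([k],\emptyset)$ runs in time $(4k^2)^k\poly(n)$.

\subsection{Proof of Theorem~\ref{thm:main}}

Run $\Search([k],\emptyset)$ for every $r\in\cR$, and collect all outputs in a list $\cS$. This takes time $2^{O(k\log(k/\eps))}\poly(n)$ and does not involve $f$. By Lemmas~\ref{lem:radii} and~\ref{lem:cost}, for every $f$, the cheapest member of $\cS$ costs at most $3(1+\eps/3)\opt_f=(3+\eps)\opt_f$. This proves the first sentence of the theorem.

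For the second sentence, we thin out $\cS$ so that its size no longer depends on $n$. Choose a member whose largest radius $D$ is as small as possible. If $D=0$, keep only this member. Otherwise, discard every solution that has a radius above $kD$; by~\eqref{eq:norm}, it costs more than the chosen member under every $f$. Of the remaining solutions, keep one for each value of the vector $\big(\lfloor k\rho_i/(\eps D)\rfloor\big)_{i\in[k]}$. At most $(k^2/\eps+1)^k$ solutions survive. If $\rho'$ is kept in place of $\rho$, then $\rho'_i\le\rho_i+\eps D/k$ for all $i$. Since $f(\rho)\ge\|\rho\|_\infty\ge D$, we get
\[
f(\rho')\le f(\rho)+\eps D\le(1+\eps)f(\rho).
\]
The thinned list therefore achieves the factor $(1+\eps)(3+\eps)\le3+5\eps$ for every $f$, and it suffices to start with $\eps/5$ in place of $\eps$. The lower bound was proved in the introduction.\qed

\section{Extension to Lower and Upper Bound Requirements}\label{sec:range}

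In the fair-range problem, each group also has an integer lower bound $\ell_g\ge0$, and a solution is fair if
\[
\ell_g\le|\{i:s_i\in X_g\}|\le k_g\qquad\text{for all }g\in[t].
\]
We assume that the instance is feasible. Then $\sum_g\ell_g\le k$, so at most $k$ groups have a positive lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Add to each shortlist $K(w)$ the leaders of all groups with a positive lower bound. In the proof of Lemma~\ref{lem:short}, a center leaves its group only if the leader of that group is not on the shortlist. Such a group now has lower bound $0$, so the lemma remains true.

Remark~\ref{rem:distinct} and Lemma~\ref{lem:radii} preserve the number of centers in each group, and the rest of the analysis uses the constraints only through Lemma~\ref{lem:short}. Shortlists now have at most $3k$ points, so the bound $(4k^2)^k$ in Section~\ref{ss:time} becomes $(6k^2)^k$. The hardness result is the special case in which all lower bounds are $0$.
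\end{proof}

\begin{thebibliography}{99}

\bibitem{BERW24}
M.~Buchem, K.~Ettmayr, H.~K.~K. Rosado, and A.~Wiese.
A $(3+\eps)$-approximation algorithm for the minimum sum of radii problem with outliers and extensions for generalized lower bounds.
In \emph{SODA}, 2024.

\bibitem{CKMN01}
M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan.
Algorithms for facility location problems with outliers.
In \emph{SODA}, 2001.

\bibitem{CP04}
M.~Charikar and R.~Panigrahy.
Clustering to minimize the sum of cluster diameters.
\emph{Journal of Computer and System Sciences}, 68(2), 2004.

\bibitem{CXXZ24}
X.~Chen, D.~Xu, Y.~Xu, and Y.~Zhang.
Parameterized approximation algorithms for sum of radii clustering and variants.
In \emph{AAAI}, 2024.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

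\bibitem{DL26}
H.~Dai and S.~Li.
Capacitated sum of radii: Improved FPT approximations and hardness bounds.
arXiv:2612.07177, 2026.

\bibitem{FG24}
A.~Filtser and A.~Gadekar.
FPT approximations for capacitated sum of radii and diameters.
arXiv:2409.04984, 2024.

\bibitem{Gad26}
A.~Gadekar.
FPT approximations for fair sum of radii with outliers and general norm objectives.
arXiv:2602.05476, 2026.

\bibitem{GGY26}
F.~Grandoni, A.~Gupta, and J.~Yadav.
FPT approximation schemes for min-sum radii and min-sum diameters clustering.
arXiv:2605.10895, 2026.

\bibitem{HPST19}
D.~G. Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
A lottery model for center-type problems with outliers.
\emph{ACM Transactions on Algorithms}, 15(3), 2019.

\bibitem{HS86}
D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM}, 33(3), 1986.

\bibitem{JKY24}
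R.~Jaiswal, A.~Kumar, and J.~Yadav.
FPT approximation for capacitated sum of radii.
In \emph{ITCS}, 2024.

\bibitem{SS74}
L.~Shapley and H.~Scarf.
On cores and indivisibility.
\emph{Journal of Mathematical Economics}, 1(1), 1974.

\end{thebibliography}

\end{document}
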